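# An Almost Optimal Regularity Lemma for Low-degree Polynomial Threshold Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a factor polynomial in $d$, the depth needed in the regularity lemma for degree-$d$ polynomial threshold functions (PTFs). Every degree-$d$ polynomial on $\{-1,1\}^n$ has a decision tree of depth
$$d^{O(1)}\cdot\Big(\frac1\tau+2^d\Big)\cdot\log\frac1\delta$$
such that, at all but a $\delta$ fraction of the leaves, the restricted polynomial is $\tau$-regular or its sign is $\delta$-close to a constant. We show that depth $\Omega((1/\tau+2^d)\log(1/\delta))$ is necessary. For $\delta=\tau$ the earlier bounds were $\tau^{-1}(d\log(1/\tau))^{O(d)}$ and $2^{O(d)}\tau^{-2}\log^2(1/\tau)$.

The same proof regularizes $k$ polynomials at once, in depth nearly linear in $k$. As an application, for fixed $d$ every degree-$d$ PTF has an $\epsilon$-approximator of degree $\tilde O(1/\epsilon^2)$ and integer weight $2^{\tilde O(1/\epsilon^2)}n^d$.

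# 1 Introduction

A degree-$d$ *polynomial threshold function* (PTF) is a function $\mathrm{sign}(p(x))$ on $\{-1,1\}^n$, where $p=\sum_S\widehat p(S)\chi_S$ is a real polynomial of degree at most $d$. Write $\mathrm{Inf}_i(p)=\sum_{S\ni i}\widehat p(S)^2$ for the influence of $x_i$, and $\mathrm{Inf}(p)=\sum_i\mathrm{Inf}_i(p)$.

Two kinds of polynomials are comparatively easy to analyze. We call $p$ *$\tau$-regular* if $\mathrm{Inf}_i(p)\le\tau\,\mathrm{Inf}(p)$ for every $i$. The invariance principle [MOO10] relates such a polynomial to its Gaussian counterpart. We call $p$ *$\epsilon$-skewed* if $\mathbf{Var}[p]\le\epsilon\|p\|_2^2$. By the one-sided Chebyshev inequality, $\mathrm{sign}(p)$ is then $\epsilon$-close to a constant, meaning that the two differ on at most an $\epsilon$ fraction of inputs.

The regularity lemma of Diakonikolas, Servedio, Tan and Wan [DSTW14] reduces every polynomial to these two kinds by querying a number of variables that does not depend on $n$. Applications to approximation and counting pay exponentially in this number, so it is natural to ask how small it can be.

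## 1.1 Our results

**An almost optimal regularity lemma.** A *random leaf* of a decision tree is the leaf reached by a uniform input. We identify a node $\rho$ with the restriction leading to it, and write $p_\rho$ for the restricted polynomial. Define
$$B(d,\tau):=\min\Big\{\,d^2\log(2d)\Big(\frac1\tau+d^6\,2^d\Big),\ \ \frac{d\log(2d)}{\tau}+(2d)^{O(d)}\Big\}.$$

**Theorem 1.** *Let $p$ have degree at most $d$, and let $0<\tau,\epsilon,\delta\le1/2$. There is a decision tree of depth*
$$O\Big(B(d,\tau)\cdot\log\frac1{\epsilon\delta}\Big)$$
*such that, with probability at least $1-\delta$ over a random leaf $\rho$, the polynomial $p_\rho$ is $\tau$-regular or $\epsilon$-skewed.*

Setting $\epsilon=\delta=\tau$ gives the conclusion of [DSTW14, Theorem 1]. The depths compare as follows.

| Source | Depth |
|---|---|
| [DSTW14] | $\tau^{-1}\,(d\log(1/\tau))^{O(d)}$ |
| [MZ13] | $2^{O(d)}\,\tau^{-2}\log^2(1/\tau)$ |
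| Theorem 1 | $d^{O(1)}\,(\tau^{-1}+2^d)\log(1/\tau)$ |
| Theorem 1, when $\tau\le(2d)^{-Cd}$ | $O(d\log(2d)\cdot\tau^{-1}\log(1/\tau))$ |

Here $C$ is a large constant, so the last row covers the range in which the invariance principle is used.

The next theorem shows that Theorem 1 with $\epsilon=\delta$ is optimal up to a factor $d^{O(1)}$, and hence up to a constant for fixed $d$. We do not determine the best power of $d$.

**Theorem 2.** *There is a constant $\delta_0>0$ such that for all $d\ge1$, $\tau\le1/(4d)$ and $\delta\le\delta_0$, some polynomial $p$ of degree at most $d$ has the following property. Suppose that with probability at least $1-\delta$ over a random leaf $\rho$ of a decision tree, either $p_\rho$ is $\tau$-regular or $\mathrm{sign}(p_\rho)$ is $\delta$-close to a constant. Then the tree has depth $\Omega((1/\tau+2^d)\log(1/\delta))$.*

Our analysis allows arbitrary extra queries to be mixed in, so it also handles several polynomials.

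**Theorem 3.** *Given $k$ polynomials of degree at most $d$ and $0<\tau,\epsilon,\delta\le1/2$, there is a decision tree of depth $O(k\,B(d,\tau)\log\frac{k}{\epsilon\delta})$ such that, with probability at least $1-\delta$ over a random leaf, each of the $k$ restricted polynomials is $\tau$-regular or $\epsilon$-skewed.*

**Application: Approximators of lower weight.** The *weight* of a polynomial with integer coefficients is the sum of their squares.

**Theorem 4.** *For $0<\epsilon\le1/2$, every degree-$d$ PTF is $\epsilon$-close to $\mathrm{sign}(Q)$ for an integer polynomial $Q$ of degree at most $D$ and weight at most $2^{O(D)}n^d$, where $D=O\big(d^{O(1)}\,2^d\,\epsilon^{-2}\log^2(1/\epsilon)\big)$.*

In [DSTW14] this is proved with $D=(d/\epsilon)^{O(d)}$. Theorem 4 extends to every fixed degree the dependence on $\epsilon$ that Servedio [Ser07] obtained for halfspaces. Better bounds are known for $d=1$ [DDFS14]. Diakonikolas and Kane [DK18] construct low-weight approximators whose degree remains $d$, which Theorem 4 does not do.

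**Techniques.** Our tree queries one influential variable at a time. The analysis has three parts.

- We show that a polynomial whose suitably weighted influences are at most a $\mu$ fraction of the total avoids tiny values with probability at least $\min\{1,2^{-d}/\mu\}/d^{O(1)}$; see Section 2.1.
- A query to a variable of relative influence $\mu$ shrinks a variance-like potential by a factor $e^{-\Omega(\mu)}$ in expectation. A path that runs for long must therefore end at a tiny value. Charging each query to the event that the path ends soon bounds the expected depth; see Section 2.2.
- A second potential gives an exponential tail bound; see Section 2.3.

The first part has a consequence for the polynomial Littlewood–Offord problem. If a real polynomial $q$ of degree $d$ contains $r$ degree-$d$ monomials on disjoint sets of variables, then
$$\mathbf{Pr}[q(x)=0]=O\big(d^2\,2^{d/2}/\sqrt r\big).\tag{1}$$
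The recent bound presented by Grebennikov [Gre26] is $O(\sqrt d\,2^d/\sqrt r)$. A sum of disjoint conjunctions shows that $2^{d/2}/\sqrt r$ is necessary [MNV16, Gre26].

**Related Work.** Decompositions like that of [DSTW14] were found independently in [HKM14, MZ13, BLY09]. Kane [Kan14] gave a three-parameter version, and in [Kan12] a version with a stronger structural conclusion that we do not address. Appendix C compares the formulations. For $k$ polynomials, De, Diakonikolas and Servedio [DDS13] obtained a depth that is doubly exponential in $k$. Giving each polynomial its own query budget, as we do, goes back to the linear case [GOWZ10].

Greedy trees analyzed by potentials or martingales appear in other regularity lemmas, for example [Jon16, BDST26]. Our Lemma 1 adapts the geometric decay of influence used in [DSTW14]. Deriving anti-concentration from sensitivity bounds follows [MNV16, Gre26]. The passage from single bits to blocks is standard [DRST14], as is the random hyperplane formula for angles [GW95].

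The first term in $B(d,\tau)$, Theorem 4 and (1) use the recently proved asymptotic Gotsman–Linial conjecture [OAI26]. The second term, which already gives the optimal depth for fixed $d$, uses only [MOO10, CW01].

## 1.2 Preliminaries

Polynomials are multilinear and, unless stated otherwise, of degree at most $d$, where $d\ge1$. Inputs are uniform, $\mathrm{sign}(0)=1$, and implied constants are absolute. The results we quote are stated in Appendix A.

Fix a parameter $R\ge1280d$. For Theorems 1 and 3 we take $R=1280d$. Put
$$N(q)=\sum_{S\ne\emptyset}R^{|S|}\,\widehat q(S)^2,\qquad N_i(q)=\sum_{S\ni i}R^{|S|}\,\widehat q(S)^2,\qquad\Phi(q)=\sqrt{\mathrm{Inf}(q)\,N(q)}.$$
Then
$$\mathbf{Var}[q]\le\mathrm{Inf}(q)\le\Phi(q)\le N(q)\le R^d\,\mathbf{Var}[q].\tag{2}$$
For $q\neq0$ let $v(q)=\mathbf{Var}[q]/\|q\|_2^2$. Finally, let $\zeta=(2d)^{-C_0d}$ and $\kappa=\zeta^{d+1}$, where $C_0$ is a sufficiently large constant.

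# 2 Main Result: a regularity lemma of almost optimal depth

**Definition 1.** *For nonconstant $q$, let*
$$\mu(q)=\max_i\ \max\Big\{\frac{\mathrm{Inf}_i(q)}{\mathrm{Inf}(q)},\ \frac{N_i(q)}{N(q)}\Big\}\in(0,1].$$
*A variable attaining the maximum is a* top variable. *For constant $q$ let $\mu(q)=0$.*

If $\mu(q)\le\tau$ then $q$ is $\tau$-regular. We will use three short lemmas, proved in Appendix B.

**Lemma 1.** *Let $q'$ be obtained from $q$ by fixing one variable at random. Then $\mathbf E[\Phi(q')]\le\Phi(q)$. If the variable is a top variable, then $\mathbf E[\Phi(q')]\le e^{-\mu(q)/4}\,\Phi(q)$.*

**Lemma 2.** *(a) If $\mathrm{Inf}_i(q)\le\zeta\|q\|_2^2$ for all $i$, then $\mathbf{Pr}[|q|\ge\zeta\|q\|_2]\ge1/2$.*

*(b) For every $q$, we have $\mathbf{Pr}[|q|\ge\kappa\|q\|_2]\ge2^{-d-1}$.*

**Lemma 3.** *Let $U_1,\dots,U_m$ be disjoint sets of variables, and let $x^{(a)}$ be $x$ with the variables of $U_a$ resampled.*

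*(a) If $f$ is a degree-$d$ PTF, then $\sum_a\mathbf{Pr}[f(x)\ne f(x^{(a)})]\le8d\sqrt m$.*

*(b) If $F$ is a nowhere-zero vector of degree-$d$ polynomials and $\omega=F/\|F\|$ in the Euclidean norm, then $\sum_a\mathbf E\|\omega(x)-\omega(x^{(a)})\|\le8\pi d\sqrt m$.*

## 2.1 Anti-concentration at the threshold $2^{-d}$

This subsection shows that anti-concentration sets in once the weighted influences drop slightly below $2^{-d}$. Let
$$\Lambda(\mu)=80\cdot2^d\,\kappa^{-2}\,(64R/\mu)^d.$$

**Lemma 4.** *There is a constant $C_1\ge1$ with the following property. If $q$ is nonconstant, $0<\mu\le1$, and $N_i(q)\le\mu N(q)$ for all $i$, then*
$$\mathbf{Pr}\big[q(x)^2<N(q)/\Lambda(\mu)\big]\le\frac{320d}{R}+C_1\,d^3\,2^{d/2}\sqrt\mu.$$

The plan is to find many disjoint sets of variables, each of which can make $|q|$ large on its own.

**Definition 2.** *Let $\theta>0$. A set $V$ of variables is* live *at an assignment $\rho$ to the variables outside $V$ if $\mathbf{Pr}[|q_\rho|\ge\theta]\ge2^{-d-1}$. It is a* $(\theta,\eta)$-block *if it is live at a random $\rho$ with probability at least $1-\eta$.*

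Lemma 4 follows by substituting the first of the next two lemmas into the second.

**Lemma 5.** *Under the hypotheses of Lemma 4, $q$ has at least $1/(4d^2\mu)$ disjoint $(\theta,32d/R)$-blocks, where $\theta^2=\kappa^2\big(\frac{\mu}{64R}\big)^dN(q)$.*

**Lemma 6.** *If $q$ has $r$ disjoint $(\theta,\eta)$-blocks, then*
$$\mathbf{Pr}\big[q(x)^2<\theta^2/(80\cdot2^d)\big]\le10\eta+O\big(d^2\,2^{d/2}/\sqrt r\big).$$

Lemma 6 also gives (1). The coefficient of a degree-$d$ monomial is unchanged when the other variables are fixed. If it has magnitude at least $\theta$, the variables of the monomial therefore form a $(\theta,0)$-block.

*Proof of Lemma 5.* Let $W_l=\sum_{|S|=l}\widehat q(S)^2$. Choose $k\in[d]$ maximizing $R^kW_k$, and scale so that $W_k=1$. Then $N(q)\le dR^k$, and $W_{k+j}\le R^{-j}$ for $j\ge1$. The numbers
$$a_i=\sum_{S\ni i,\ |S|=k}\widehat q(S)^2$$
satisfy $a_i\le R^{-k}N_i(q)\le d\mu$ and $\sum_ia_i=k\le d$. Partition the variables into groups, closing a group as soon as its sum of $a_i$ reaches $d\mu$. There are at most $2/\mu$ groups, and each has sum at most $2d\mu$.

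For a $k$-set $S$, let $J(S)$ be the set of groups that $S$ meets. There are at most $(2/\mu)^d$ possible values $J$. Define
$$M(J)=\sum_{S:\,J(S)=J}\widehat q(S)^2,\qquad E(J)=\sum_{S:\,J(S)=J}\ \sum_{T\supsetneq S}\widehat q(T)^2,$$
where $S$ ranges over $k$-sets. We have $\sum_JM(J)=1$ and
$$\sum_JE(J)=\sum_{l>k}\binom lkW_l\le\sum_{j\ge1}(d/R)^j\le2d/R.$$
Call $J$ *good* if $M(J)\ge(\mu/2)^d/4$ and $E(J)\le(8d/R)M(J)$. Each condition fails on total $M$-mass at most $1/4$, so the good $J$ have total mass at least $1/2$.

Take a maximal family $J_1,\dots,J_r$ of pairwise disjoint good sets. Its union consists of at most $rd$ groups and meets every good $J$. Hence $rd\cdot2d\mu\ge1/2$, that is, $r\ge1/(4d^2\mu)$.

Let $V_j$ be the union of the groups in $J_j$, and let $\rho$ fix the other variables at random. By orthogonality,
$$\mathbf E_\rho\sum_{S:\,J(S)=J_j}\big(\widehat{q_\rho}(S)-\widehat q(S)\big)^2\le E(J_j).$$
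By Markov's inequality, the sum is at most $M(J_j)/4$ with probability at least $1-32d/R$. In that event the triangle inequality gives
$$\|q_\rho\|_2^2\ge\frac{M(J_j)}4\ge\frac{(\mu/2)^d}{16}\cdot\frac{N(q)}{dR^d}\ge\Big(\frac{\mu}{64R}\Big)^dN(q),$$
and $V_j$ is live by Lemma 2(b). $\square$

The main step towards Lemma 6 is a bound with constant probability. Put
$$s=2^{d+3},\qquad m=\lceil(1600\pi d)^2\rceil,\qquad r_0=10^4sm=O(d^22^d).$$

**Claim 7.** *Let $V_1,\dots,V_{r_0}$ be disjoint. Suppose that the probability that $V_j$ is not live, averaged over $j$, is at most $1/10$. Then $\mathbf{Pr}[q(x)^2\ge\theta^2/(10s)]\ge1/2$.*

*Proof.* We attach to each $V_j$ a bounded weight that can be large only where $|q|$ is large. We then show that the weights behave almost like independent variables.

Write $x=(x_{V_j},x_{-j})$. Given assignments $z=(z_1,\dots,z_s)$ to $V_j$ and an assignment $u$ to the other variables, let $\omega(z,u)=(\omega_0,\dots,\omega_s)$ be the unit vector in the direction of
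$$\big(\theta,\ q(z_1,u),\ \dots,\ q(z_s,u)\big).$$
With the $z_t$ independent and uniform, define
$$w_j(z_1,u)=s\,\mathbf E_{z_2,\dots,z_s}\big[\omega_1(z,u)^2\big],\qquad h_j(u)=\mathbf E_{z_1}[w_j(z_1,u)]=\mathbf E_z\big[1-\omega_0(z,u)^2\big].$$
The last equality holds by symmetry of $z_1,\dots,z_s$. From the definitions,
$$0\le w_j\le s,\qquad h_j\le1,\qquad w_j(x)\le s\,q(x)^2/\theta^2.\tag{3}$$
If $V_j$ is live at $u$, then with probability at least $1-e^{-4}$ some $|q(z_t,u)|$ is at least $\theta$, which forces $\omega_0^2\le1/2$. So $h_j(u)\ge2/5$ in this case.

Give each $j$ an independent uniform label $a(j)\in[m]$. Let $y^a$ be $x$ with all the sets labelled $a$ resampled, and put $u_j=(y^{a(j)})_{-j}$. We compare the three averages
$$W=\frac1{r_0}\sum_jw_j(x),\qquad W'=\frac1{r_0}\sum_jw_j(x_{V_j},u_j),\qquad H=\frac1{r_0}\sum_jh_j(u_j).$$

First, $x_{V_j}$ is independent of the pair $(x_{-j},u_j)$. Symmetry of the $z_t$, followed by Cauchy–Schwarz, gives
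$$\mathbf E\big|w_j(x)-w_j(x_{V_j},u_j)\big|\le\mathbf E\sum_{t=1}^s\big|\omega_t(z,x_{-j})^2-\omega_t(z,u_j)^2\big|\le2\,\mathbf E\big\|\omega(z,x_{-j})-\omega(z,u_j)\big\|.$$
Condition on $z$ and on all labels except $a(j)$. These labels define $m$ disjoint sets of variables outside $V_j$, and $u_j$ is $x_{-j}$ with a uniformly chosen one of them resampled. By Lemma 3(b) the right side is at most $16\pi d/\sqrt m\le1/100$. Hence $\mathbf E|W-W'|\le1/100$.

Second, condition on all the labels and on $y^a$ for one value of $a$. Let $r_a$ be the number of indices labelled $a$. For these indices $u_j$ is now fixed, while the $x_{V_j}$ remain independent and uniform. The variables $w_j(x_{V_j},u_j)$ are thus independent with means $h_j(u_j)$, and by (3) their variances are at most $s$. Summing the resulting standard deviation bounds over $a$ gives
$$\mathbf E|W'-H|\le\frac1{r_0}\,\mathbf E\sum_{a=1}^m\sqrt{s\,r_a}\le\sqrt{sm/r_0}=\frac1{100}.$$

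It follows that $|W-H|>1/10$ with probability at most $1/5$. Each $u_j$ is uniform, so with probability at least $4/5$ at least half of the $V_j$ are live at $u_j$, and then $H\ge1/5$. Therefore $W\ge1/10$ with probability at least $3/5$. By (3), $W\ge1/10$ implies $q(x)^2\ge\theta^2/(10s)$. $\square$

*Proof of Lemma 6.* The bound is trivial for $r<r_0$. Otherwise form $b=\lfloor r/r_0\rfloor$ disjoint sets $U_1,\dots,U_b$, each a union of $r_0$ blocks. Let $Z=\{x:q(x)^2<\theta^2/(10s)\}$.

By Markov's inequality, a random restriction $\rho$ of the variables outside $U_a$ leaves a polynomial satisfying the hypothesis of Claim 7 with probability at least $1-10\eta$. For such $\rho$ we have $\mathbf{Pr}[x\notin Z\mid\rho]\ge1/2$. Since $x$ and $x^{(a)}$ are independent given $\rho$,
$$\mathbf{Pr}[x\in Z,\ x^{(a)}\notin Z]\ge\tfrac12\big(\mathbf{Pr}[Z]-10\eta\big).$$
Membership in $Z$ is decided by a PTF of degree $2d$. Summing over $a$ and applying Lemma 3(a) gives $\mathbf{Pr}[Z]\le10\eta+32d/\sqrt b$. This proves Lemma 6, and with it Lemma 4. $\square$

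We also need a bound above the threshold. Define
$$A_\Lambda(q)=\mathbf{Pr}[q(x)^2\ge N(q)/\Lambda],\qquad\mu_*=\frac1{16C_1^2\,d^6\,2^d},\qquad\Lambda_*=\frac{2\Lambda(\mu_*)}{\mu_*}.$$
Note that $\log\Lambda_*=O(d^2\log(2d)+d\log R)$.

**Lemma 8.** *For every nonconstant $q$,*
$$A_{\Lambda_*}(q)-\frac1{\Lambda_*}\ge\frac1{4(1+\mu(q)/\mu_*)}.$$

*Proof.* Let $b=\lceil\mu(q)/\mu_*\rceil\le2/\mu_*$, and let $P$ be the sum of $b$ copies of $q$ on disjoint variables. Then $N(P)=bN(q)$ and $N_i(P)\le\mu_*N(P)$ for all $i$. By Lemma 4, $P^2\ge bN(q)/\Lambda(\mu_*)$ with probability at least $1/2$.

In that event some copy has $q^2\ge N(q)/(b\Lambda(\mu_*))\ge N(q)/\Lambda_*$. A union bound gives $A_{\Lambda_*}(q)\ge1/(2b)$. The lemma follows because $1/\Lambda_*\le\mu_*/8\le1/(4b)$ and $b\le1+\mu(q)/\mu_*$. $\square$

## 2.2 The expected number of greedy queries

Fix a polynomial $p$ and an arbitrary decision tree. Call a node $\rho$ *greedy* if $p_\rho$ is nonconstant and $\rho$ queries a top variable of $p_\rho$. Let
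$$B_R=\big(d^2\log(2d)+d\log R\big)\big(1/\tau+d^6\,2^d\big).$$

**Lemma 9.** *The expected number of greedy nodes on a random path with $\mu(p_\rho)>\tau$ and $v(p_\rho)>2^{-14}$ is $O(B_R)$. For $R=1280d$ it is $O(B(d,\tau))$.*

Write $p_t$ for the restriction of $p$ after $t$ queries on the path of a uniform input $x$. Given a set $\mathcal G$ of greedy nodes, let $c_t=\mu(p_t)$ if the node at time $t$ lies in $\mathcal G$, and $c_t=0$ otherwise. By Lemma 1,
$$\Phi(p_t)\exp\Big(\frac14\sum_{u<t}c_u\Big)$$
is a nonnegative supermartingale.

Condition on the node at time $t$. Let $\sigma\ge t$ be a stopping time, possibly infinite, such that $\sum_{t\le u<\sigma}c_u\ge\lambda$ whenever $\sigma<\infty$. The tree is finite, so optional stopping and (2) give
$$\mathbf E\big[\mathbf{Var}[p_\sigma]\,\mathbf 1_{\sigma<\infty}\big]\le e^{-\lambda/4}N(p_t).\tag{4}$$
The next claim turns any anti-concentration bound into a bound on queries.

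**Claim 10.** *Suppose that $v(p_\rho)>2^{-14}$ for all $\rho\in\mathcal G$. For every $\Lambda\ge1$,*
$$\mathbf E\sum_tc_t\big(A_\Lambda(p_t)-1/\Lambda\big)\le\ell:=1+4\ln(2^{14}\Lambda^2).$$

*Proof.* Let $F_t$ be the event $\sum_{u\ge t}c_u\le\ell$. On any path, the times at which $F_t$ holds form a final segment, so $\sum_tc_t\mathbf 1_{F_t}\le\ell$. It therefore suffices to show, conditionally on the node at time $t$ being a given node of $\mathcal G$, that $\mathbf{Pr}[F_t]\ge A_\Lambda(p_t)-1/\Lambda$.

Let $\sigma\ge t$ be the first time with $c_\sigma>0$ and $\sum_{t\le u<\sigma}c_u>\ell-1$. Since every $c_u\le1$, failure of $F_t$ implies $\sigma<\infty$. In that case the node at time $\sigma$ lies in $\mathcal G$, so $\|p_\sigma\|_2^2\le2^{14}\,\mathbf{Var}[p_\sigma]$. By (4),
$$\mathbf E\big[p(x)^2\,\mathbf 1_{\sigma<\infty}\big]=\mathbf E\big[\|p_\sigma\|_2^2\,\mathbf 1_{\sigma<\infty}\big]\le2^{14}e^{-(\ell-1)/4}N(p_t)=N(p_t)/\Lambda^2.$$
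By Markov's inequality, the probability that $p(x)^2\ge N(p_t)/\Lambda$ while $F_t$ fails is at most $1/\Lambda$. The first of these two events has probability $A_\Lambda(p_t)$, which gives the required bound. $\square$

*Proof of Lemma 9.* Let $\mathcal G$ be the set of nodes being counted. By Lemma 8, each of them satisfies
$$\mu(p_\rho)\Big(A_{\Lambda_*}(p_\rho)-\frac1{\Lambda_*}\Big)\ge\frac1{4(1/\mu(p_\rho)+1/\mu_*)}\ge\frac1{4(1/\tau+1/\mu_*)}.$$
Claim 10 with $\Lambda=\Lambda_*$ gives the bound $O(B_R)$. For $R=1280d$ this is the first term in $B(d,\tau)$.

For the second term, split $\mathcal G$ in two and apply Claim 10 to each part. Recall that $N(p_\rho)\le R^d\|p_\rho\|_2^2$.

- If $\mu(p_\rho)\le\zeta/d$, then Lemma 2(a) applies, because $\mathrm{Inf}(p_\rho)\le d\|p_\rho\|_2^2$. For $\Lambda=R^d/\zeta^2$ we get $A_\Lambda(p_\rho)-1/\Lambda\ge1/4$. The expected number of such nodes is at most $4\ell/\tau=O(d\log(2d)/\tau)$.
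- If $\mu(p_\rho)>\zeta/d$, then Lemma 2(b) gives $A_\Lambda(p_\rho)-1/\Lambda\ge2^{-d-2}$ for $\Lambda=R^d/\kappa^2$. The expected number of such nodes is at most $2^{d+2}\ell d/\zeta=(2d)^{O(d)}$. $\square$

## 2.3 From Expectation to Depth: Proof of Theorems 1 and 3

Let $B\ge(d\ln R)/\tau$ bound the expectation in Lemma 9 for all polynomials and all trees. We may take $B=O(B_R)$, and $B=O(B(d,\tau))$ when $R=1280d$. Put $L=\lceil128B\rceil$. Call a greedy node *active* for $p$ if $\mu(p_\rho)>\tau$ and $v(p_\rho)>\epsilon$.

**Lemma 11.** *For every decision tree and every integer $K\ge0$, a random path contains more than $KL$ active nodes with probability at most $2^{-K}/\sqrt\epsilon$.*

*Proof.* Let $Y_i=\sqrt{v(p_\rho)}$, where $\rho$ is the $i$-th active node on the path, and let $Y_i=0$ if there is no such node. Condition on the $i$-th active node, and let $q$ be the polynomial there. We find a stopping index $i'\in(i,i+L]$ with
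$$\mathbf E[Y_{i'}]\le Y_i/2.\tag{5}$$

Suppose first that $Y_i\ge2^{-5}$. Let $i'$ be the first index after $i$ with $Y_{i'}\le2^{-7}$, or $i+L$ if that comes sooner. If $Y_{i'}>2^{-7}$, the path has met $L$ nodes of the kind counted in Lemma 9. Applying that lemma to $q$ and the current subtree, this has probability at most $B/L\le2^{-7}$. Since $Y_{i'}\le1$, we get $\mathbf E[Y_{i'}]\le2^{-6}\le Y_i/2$.

Suppose next that $Y_i<2^{-5}$. Scale so that $\|q\|_2=1$. Then $\mathbf{Var}[q]=Y_i^2$ and $|\widehat q(\emptyset)|\ge0.9$. Take $i'=i+L$. Let $\mathcal E$ be the event that the $i'$-th active node exists, and let $q'$ be the polynomial there. By (4) for the set of active nodes, and by (2),
$$\mathbf E\big[\mathbf{Var}[q']\,\mathbf 1_{\mathcal E}\big]\le e^{-\tau L/4}R^d\,Y_i^2\le Y_i^2/64.$$
The constant term of $q'$ is a conditional expectation of $q$, so $\mathbf E[(\widehat{q'}(\emptyset)-\widehat q(\emptyset))^2\,\mathbf 1_{\mathcal E}]\le Y_i^2$. Hence the probability that $\mathcal E$ holds with $|\widehat{q'}(\emptyset)|<1/2$ is at most $8Y_i^2$. On the rest of $\mathcal E$ we have $v(q')\le4\,\mathbf{Var}[q']$. By Jensen's inequality,
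$$\mathbf E[Y_{i'}]\le8Y_i^2+2\sqrt{Y_i^2/64}\le Y_i/2.$$
This proves (5).

Apply (5) $K$ times starting from $i=1$, noting that once some $Y_i$ is zero so are all later ones. We reach an index $i_K\le1+KL$ with $\mathbf E[Y_{i_K}]\le2^{-K}$. A path with more than $KL$ active nodes has $Y_{i_K}>\sqrt\epsilon$, and Markov's inequality finishes the proof. $\square$

*Proof of Theorems 1 and 3.* Theorem 1 is the case $k=1$ of Theorem 3. Grow a tree as follows. If one of the $k$ restricted polynomials at the current node has $\mu>\tau$ and $v>\epsilon$, query a top variable of that polynomial. Otherwise stop. At every leaf, each polynomial has $\mu\le\tau$ or is $\epsilon$-skewed.

Every internal node is active for at least one polynomial. Take $K=\lceil\log_2(k/(\delta\sqrt\epsilon))\rceil$. By Lemma 11 and a union bound, a random path is longer than $kKL$ with probability at most $\delta$. Truncating the tree at depth $kKL$ proves the theorems. $\square$

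**Remark 1.** For $k=1$ and any $R\ge1280d$, the same tree has depth $O(B_R\log\frac1{\epsilon\delta})$. With probability at least $1-\delta$, the polynomial at a random leaf is $\epsilon$-skewed or has $\mu(p_\rho)\le\tau$.

## 2.4 Both terms in the depth are needed

Theorem 2 rests on two examples, analyzed in Appendix D. A linear form whose squared weights decay by a factor $1-2\tau$ stays irregular as long as any variable is free. This forces depth $\Omega(\tau^{-1}\log(1/\delta))$. A list of conjunctions of width $d-1$ with rapidly decreasing weights stays irregular until the tree finds a true one. This forces depth $\Omega(2^d\log(1/\delta))$.

# 3 Every degree-$d$ PTF has an approximator of lower weight

We follow the rounding scheme of [Ser07, DSTW14]. The gain comes from Lemma 4, which needs influences of order $\epsilon^2$ where the invariance principle needs $\epsilon^{\Theta(d)}$. In this section let
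$$R=3200d/\epsilon,\qquad\tau=\epsilon^2/(100C_1^2\,d^6\,2^d).$$

## 3.1 Rounding a regular polynomial

**Lemma 12.** *If $\mu(q)\le\tau$ and $v(q)>\epsilon/4$, then $\mathrm{sign}(q)$ is $\epsilon/2$-close to the sign of an integer polynomial on the same variables, of degree at most $d$ and weight at most $16\Lambda(\tau)(2n)^d/\epsilon^2$.*

*Proof.* Let $\theta^2=\mathbf{Var}[q]/\Lambda(\tau)$. Lemma 4 gives $\mathbf{Pr}[|q|<\theta]\le\epsilon/5$. Round each coefficient to the nearest multiple of $\alpha=\theta\sqrt\epsilon/(2n)^{d/2}$, and call the result $\tilde q$.

There are at most $(2n)^d$ coefficients, so $\|q-\tilde q\|_2^2\le\epsilon\theta^2/4$ and $\mathbf{Pr}[|q-\tilde q|\ge\theta]\le\epsilon/4$. Outside these two events the signs agree. Rounding at most doubles the magnitude of a coefficient, so the integer polynomial $\tilde q/\alpha$ has weight at most $4\|q\|_2^2/\alpha^2\le16\Lambda(\tau)(2n)^d/\epsilon^2$. $\square$

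## 3.2 Proof of Theorem 4

Apply Remark 1 with both error parameters equal to $\epsilon/4$. The depth bound is
$$D_0=O(B_R\log(1/\epsilon))=O\big(d^{O(1)}\,2^d\,\epsilon^{-2}\log^2(1/\epsilon)\big).$$
At a skewed leaf let $q^{(\rho)}=\pm1$ be the majority sign. At any other leaf with $\mu(p_\rho)\le\tau$, take $q^{(\rho)}$ from Lemma 12. At the remaining leaves let $q^{(\rho)}=1$. Define
$$Q(x)=\sum_\rho q^{(\rho)}(x)\prod_{i\text{ fixed by }\rho}(1+\rho_ix_i).$$
This is an integer polynomial of degree at most $D_0+d$, and it equals $2^{|\rho|}q^{(\rho)}$ on the inputs reaching $\rho$. Its sign therefore errs with probability at most $\epsilon/4+\epsilon/2$. By Parseval's identity its weight is $\mathbf E[Q^2]\le4^{D_0}\max_\rho\|q^{(\rho)}\|_2^2$. Since $\log\Lambda(\tau)=O(d^2\log(2d)+d\log(1/\epsilon))$, this is at most $2^{O(D_0)}n^d$. $\square$

# References

[BDST26] G. Blanc, J. Docter, C. Strassle, L.-Y. Tan. Quantum speedups require structure or depth. arXiv:2608.19158.

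[BLY09] I. Ben-Eliezer, S. Lovett, A. Yadin. Polynomial threshold functions: structure, approximation and pseudorandomness. arXiv:0911.3473.

[CW01] A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8, 2001.

[DDFS14] A. De, I. Diakonikolas, V. Feldman, R. Servedio. Nearly optimal solutions for the Chow parameters problem and low-weight approximation of halfspaces. arXiv:1206.0985.

[DDS13] A. De, I. Diakonikolas, R. Servedio. Deterministic approximate counting for juntas of degree-2 polynomial threshold functions. arXiv:1311.7115.

[DK18] I. Diakonikolas, D. Kane. Degree-$d$ Chow parameters robustly determine degree-$d$ PTFs (and algorithmic applications). arXiv:1811.03491.

[DRST14] I. Diakonikolas, P. Raghavendra, R. Servedio, L.-Y. Tan. Average sensitivity and noise sensitivity of polynomial threshold functions. *SIAM J. Comput.* 43, 2014.

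[DSTW14] I. Diakonikolas, R. Servedio, L.-Y. Tan, A. Wan. A regularity lemma and low-weight approximators for low-degree polynomial threshold functions. *Theory of Computing* 10, 2014. arXiv:0909.4727.

[GOWZ10] P. Gopalan, R. O'Donnell, Y. Wu, D. Zuckerman. Fooling functions of halfspaces under product distributions. *CCC*, 2010.

[Gre26] A. Grebennikov. Optimal bound for the polynomial Littlewood–Offord problem. arXiv:2610.08708.

[GW95] M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42, 1995.

[HKM14] P. Harsha, A. Klivans, R. Meka. Bounding the sensitivity of polynomial threshold functions. *Theory of Computing* 10, 2014.

[Jon16] C. Jones. A noisy-influence regularity lemma for Boolean functions. arXiv:1610.06950.

[Kan12] D. Kane. A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions. arXiv:1204.0543.

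[Kan14] D. Kane. The correct exponent for the Gotsman–Linial conjecture. *Comput. Complexity* 23, 2014.

[MNV16] R. Meka, O. Nguyen, V. Vu. Anti-concentration for polynomials of independent random variables. *Theory of Computing* 12, 2016.

[MOO10] E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171, 2010.

[MZ13] R. Meka, D. Zuckerman. Pseudorandom generators for polynomial threshold functions. *SIAM J. Comput.* 42, 2013.

[OAI26] OpenAI. Average sensitivity of polynomial threshold functions. Preprint with Lean formalization, github.com/openai/math, September 25, 2026.

[Ser07] R. Servedio. Every linear threshold function has a low-weight approximator. *Comput. Complexity* 16, 2007.

# A Background Results

**Theorem 5** ([OAI26]). *If $f$ is a PTF of degree at most $d$ on $\{-1,1\}^m$, then $\sum_{i=1}^m\mathbf{Pr}[f(y)\ne f(y^{\oplus i})]\le8d\sqrt m$, where $y^{\oplus i}$ is $y$ with coordinate $i$ negated.*

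In the next two statements $G$ is a standard Gaussian vector. A multilinear polynomial has the same $L^2$ norm under Gaussian and Boolean inputs.

**Theorem 6** ([CW01]). *For nonzero $q$ of degree at most $d$ and $\gamma>0$, we have $\mathbf{Pr}[|q(G)|\le\gamma\|q\|_2]=O(d\gamma^{1/d})$.*

**Theorem 7** ([MOO10]). *If $q$ is multilinear of degree at most $d$ and $\mathrm{Inf}_i(q)\le\gamma\,\mathbf{Var}[q]$ for all $i$, then*
$$\sup_t\big|\mathbf{Pr}[q(x)\le t]-\mathbf{Pr}[q(G)\le t]\big|=O(d\gamma^{1/(8d)}).$$

# B Deferred Proofs from Section 2

## B.1 Proof of Lemma 1

We may assume that $q$ is nonconstant. If $x_i$ is fixed at random, then $\mathbf E[\widehat{q'}(S)^2]=\widehat q(S)^2+\widehat q(S\cup\{i\})^2$ for $S\not\ni i$. Therefore
$$\mathbf E[\mathrm{Inf}(q')]=\mathrm{Inf}(q)-\mathrm{Inf}_i(q),\qquad\mathbf E[N(q')]\le N(q)-(1-1/R)N_i(q).$$
By Cauchy–Schwarz,
$$\mathbf E[\Phi(q')]\le\Phi(q)\sqrt{\Big(1-\frac{\mathrm{Inf}_i(q)}{\mathrm{Inf}(q)}\Big)\Big(1-\frac{N_i(q)}{2N(q)}\Big)}.$$
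The square root is at most $1$. For a top variable it is at most $\sqrt{1-\mu(q)/2}\le e^{-\mu(q)/4}$. $\square$

## B.2 Proof of Lemma 2

Both parts are trivial for $q=0$, so assume $\|q\|_2=1$.

(a) If $\mathbf{Var}[q]\le1/16$, then $|\mathbf E[q]|>0.9$, and Chebyshev's inequality gives $|q|\ge0.4\ge\zeta$ with probability at least $3/4$. Otherwise every influence is at most $16\zeta\,\mathbf{Var}[q]$. Theorems 6 and 7 then give
$$\mathbf{Pr}[|q|<\zeta]\le O(d\zeta^{1/d})+O\big(d(16\zeta)^{1/(8d)}\big),$$
which is at most $1/2$ for large $C_0$.

(b) We show by induction on $k\le d$ that $\mathbf{Pr}[|q|\ge\zeta^{k+1}]\ge2^{-k-1}$ when $q$ has degree at most $k$. If all influences are at most $\zeta$, as happens when $k=0$, this follows from (a).

Otherwise write $q=g+x_ih$, where $g$ and $h$ do not involve $x_i$ and $\|h\|_2\ge\sqrt\zeta\ge\zeta$. The degree of $h$ is at most $k-1$, so $|h|\ge\zeta^{k+1}$ with probability at least $2^{-k}$. For each setting of the other variables, at least one value of $x_i$ gives $|q|\ge|h|$. $\square$

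## B.3 Proof of Lemma 3

(a) Draw independent uniform points $x',x''$. For $y\in\{-1,1\}^m$, let $x(y)$ agree with $x''$ on each $U_a$ with $y_a=-1$, and with $x'$ elsewhere. Each coordinate of $x(y)$ is affine in $y$, so $y\mapsto f(x(y))$ is a PTF of degree at most $d$. The pair $(x(y),x(y^{\oplus a}))$ has the law of $(x,x^{(a)})$. Apply Theorem 5 and average over $x',x''$.

(b) The distance between two unit vectors is at most the angle between them. That angle is $\pi$ times the probability that their inner products with a standard Gaussian vector $G$ have different signs. Apply (a) to $\mathrm{sign}\langle G,F(x)\rangle$ and average over $G$. $\square$

# C Comparison with [MZ13], [Kan14] and [DSTW14]

Meka and Zuckerman require $(\sum_i\mathrm{Inf}_i(p)^2)^{1/2}\le\tau\,\mathrm{Inf}(p)$. This follows from $\tau^2$-regularity. Theorem 1 thus gives their conclusion in depth $d^{O(1)}(\tau^{-2}+2^d)\log(1/\tau)$, compared with $2^{O(d)}\tau^{-2}\log^2(1/\tau)$.

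Kane requires $\mathrm{Inf}_i(p)\le\tau\,\mathbf{Var}[p]$, and obtains depth $\tau^{-1}(d\log(1/\tau)\log(1/\epsilon))^{O(d)}\log(1/\delta)$. His condition follows from $(\tau/d)$-regularity, so Theorem 1 gives depth $d^{O(1)}(1/\tau+2^d)\log\frac1{\epsilon\delta}$.

The statement of [DSTW14, Theorem 1] asks only that $\mathrm{sign}(p_\rho)$ be $\tau$-close to *some* $\tau$-regular degree-$d$ PTF. Their proof gives the stronger conclusion considered in Theorem 2, and our lower bound concerns that stronger conclusion. For the weaker one, the depth is also at most $\tau^{-2}\,\mathrm{polylog}(1/\tau)$, uniformly in $d$.

To see this, put $w=\lceil\log_2(2/\tau^2)\rceil$ and $m=\lceil1/\tau\rceil$. If $d<w$, use Theorem 1. If $n<wm$, query every variable. Otherwise let $h$ be a sum of $m$ disjoint $\{0,1\}$-valued conjunctions of width $w$. Each of its variables carries a fraction $1/(wm)<\tau$ of its total influence, so $p+Mh$ is $\tau$-regular for large $M$. It differs from $p$ with probability at most $m2^{-w}\le\tau$, and no query is needed.

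# D Proof of Theorem 2

Call a leaf *good* if $p_\rho$ is $\tau$-regular or $\mathrm{sign}(p_\rho)$ is $\delta$-close to a constant. Suppose that every polynomial of degree at most $d$ has a tree of depth at most $D$ whose random leaf is good with probability at least $1-\delta$. We prove two lower bounds on $D$. For $d=1$ the first suffices.

## D.1 The term $\tau^{-1}\log(1/\delta)$

Let $\lambda=\sqrt{1-2\tau}$, $X=\sum_{i\le n}\lambda^ix_i$ and $\sigma_j^2=\sum_{j<i\le n}\lambda^{2i}$. Take $n>2D$ so large that $\eta:=\sigma_{2D}\ge\lambda^{2D}\sigma_0/2$.

For any real $t$, in any restriction of $X-t$ with a free variable, the first free variable carries at least a $2\tau$ fraction of the total influence. No leaf is therefore regular, and $\mathrm{sign}(X-t)$ is $2\delta$-close to a depth-$D$ tree with constant leaves. Combining two such trees, the indicator $g$ of the event $t\le X<t+\eta$ is $4\delta$-close to a depth-$2D$ tree with constant leaves.

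We have $\mathbf{Pr}[|X|\le2\sigma_0]\ge3/4$, and at most $5\sigma_0/\eta$ half-open intervals of length $\eta$ cover $[-2\sigma_0,2\sigma_0]$. So we can choose $t$ with $\mathbf{Pr}[g=1]\ge\lambda^{2D}/14$.

At any leaf $\rho$ of depth at most $2D$, the affine form $Y=X_\rho-t-\eta/2$ has $\|Y\|_2\ge\eta$ and $\mathbf E[Y^4]\le9\,\mathbf E[Y^2]^2$. By the Paley–Zygmund inequality, $|Y|>\eta/2$ with probability at least $1/16$, and then $g=0$. Either constant label at this leaf thus errs with probability at least $\mathbf{Pr}[g=1\mid\rho]/16$. Averaging over leaves gives
$$4\delta\ge\frac{(1-2\tau)^D}{224}\ge\frac{e^{-4\tau D}}{224}.$$
Hence $D\ge\frac1{4\tau}\ln\frac1{896\delta}$, which is $\Omega(\tau^{-1}\log(1/\delta))$ for $\delta\le\delta_0$.

## D.2 The term $2^d\log(1/\delta)$

Let $d\ge2$. Take $\{0,1\}$-valued conjunctions $T_1,\dots,T_M$ of width $d-1$ on disjoint variables, and further variables $y_1,\dots,y_M$. Put
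$$p=X\cdot g,\qquad X=y_1+\dots+y_M,\qquad g=\sum_{j\le M}K^{-j}T_j.$$
Here $M$ is large in terms of $d$ and $D$, and $K$ is then large in terms of $d$ and $M$.

Let $\rho$ fix at most $D$ variables. As $M\to\infty$, uniformly in $\rho$, we have $g_\rho>0$ with probability $1-o(1)$, and $X_\rho$ takes each sign with probability $1/2-o(1)$. So $\mathrm{sign}(p_\rho)$ is not $\delta$-close to a constant.

Suppose that $\rho$ forces no conjunction to be $1$. Let $T_j$ be the first one not forced to be $0$, and let it have $w$ free variables, so that $1\le w\le d-1$. As $K\to\infty$, the polynomial $K^jp_\rho$ tends to $X_\rho\cdot(T_j)_\rho$. In this limit each of the $w$ variables has influence $2^{-w-1}\|X_\rho\|_2^2$, while the $y_i$ together have influence at most $2^{-w}\|X_\rho\|_2^2$. Some variable therefore carries a fraction at least $1/(w+2)\ge1/(d+1)>\tau$ of the total. There are finitely many restrictions, so for large $K$ no such $p_\rho$ is $\tau$-regular.

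A good leaf must therefore force some conjunction to be $1$. Reveal all the variables of a conjunction when the tree first touches it. At most $D$ conjunctions are touched, and each is true with conditional probability $2^{1-d}$. Hence
$$\delta\ge(1-2^{1-d})^D\ge4^{-2^{1-d}D},$$
and so $D\ge2^{d-2}\log_2(1/\delta)$. Together with D.1, this proves Theorem 2. $\square$
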